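\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\Lmc}{\mc L}
\newcommand{\Omc}{\mc O}
\newcommand{\Imc}{\mc I}
\newcommand{\Dall}{\mn{DL}_{\mn{all}}}
\newcommand{\Exp}{\textup{\textsc{ExpTime}}}
\newcommand{\TwoExp}{\textup{\textsc{2ExpTime}}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
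\newcommand{\sq}{\sqsubseteq}
\newcommand{\CT}{\mathrm{C}^2}

\title{Interpolants and Definitions in Description Logics\\
with Counting and Transitive Roles:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a logic without the Craig interpolation property, the existence of an interpolant or of an explicit definition is a decision problem in its own right. Artale, Jung, Mazzullo, Ozaki and Wolter proved it \TwoExp-complete for description logics with nominals or role inclusions, in the absence of counting and transitive roles. We determine its complexity for all 64 extensions of $\mc{ALC}$ by transitive roles, role inclusions, nominals, inverse roles, qualified number restrictions and the universal role. It is undecidable exactly when nominals, inverse roles and number restrictions are all present. Otherwise it is \Tower-complete if transitive roles and role inclusions are both present, \TwoExp-complete in the remaining cases with nominals or role inclusions, and \Exp-complete in all others. In particular, the problem is non-elementary already for $\mc{SH}$. It is also undecidable for the logic underlying OWL~2 and for two-variable first-order logic with counting.
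\end{abstract}

\section{Introduction}

An \emph{interpolant} for a concept inclusion $C_1\sq C_2$ is a concept that lies between $C_1$ and $C_2$ and uses only symbols from a given signature. An \emph{explicit definition} of a concept is an equivalent concept over such a signature. In a description logic (DL) with the \emph{Craig interpolation property} (CIP), the existence of either can be decided by a subsumption test. Nominals and role inclusions destroy the CIP. Artale, Jung, Mazzullo, Ozaki and Wolter~\cite{AJMOW} showed that both existence problems nevertheless remain decidable, and are \TwoExp-complete, for $\mc{ALCO}$, $\mc{ALCH}$ and their extensions up to $\mc{ALCHOI}^u$. Their motivation came from ontology engineering, concept learning and the generation of referring expressions.

The standard ontology languages have two further features, number restrictions and transitive roles. Both are named in~\cite{AJMOW} as cases for further study, together with two-variable logic with counting. We settle these cases. Let $\Dall$ be the set of the 64 DLs that extend $\mc{ALC}$ by some of the following: transitive roles ($\mc S$), role inclusions ($\mc H$), nominals ($\mc O$), inverse roles ($\mc I$), qualified number restrictions ($\mc Q$), and the universal role ($u$). As in~\cite{AJMOW}, an ontology is part of the input, and interpolants are sought in the logic of the input.

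\begin{theorem}\label{thm:main}
Let $\Lmc\in\Dall$. Then $\Lmc$-interpolant existence and projective $\Lmc$-definition existence are
\begin{enumerate}
\item r.e.-complete, and so undecidable, if $\Lmc$ has $\mc O$, $\mc I$ and $\mc Q$;
\item otherwise, \Tower-complete if $\Lmc$ has $\mc S$ and $\mc H$;
\item otherwise, \TwoExp-complete if $\Lmc$ has $\mc H$ or $\mc O$;
\item otherwise, \Exp-complete.
\end{enumerate}
\end{theorem}

Thus the \TwoExp{} bound of~\cite{AJMOW} extends to $\mc{ALCHIQ}$, $\mc{ALCHOQ}$, $\mc{SOI}$ and $\mc{SOQ}$, and to no logic in $\Dall$ that these do not already cover up to $u$, apart from those in Point~4. Subsumption is in \Exp{} for $\mc{SH}$, $\mc{SHIQ}$, $\mc{SHOQ}$ and $\mc{SHOI}$, yet their existence problems are non-elementary. The proof of Point~1 also applies outside $\Dall$.

\begin{theorem}\label{thm:c2}
It is undecidable whether two given formulas $\varphi(x),\psi(x)$ of two-variable first-order logic with counting, $\CT$, have a Craig interpolant in $\CT$. Interpolant existence is also undecidable for $\mc{SROIQ}$, the DL underlying OWL~2.
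\end{theorem}

An interpolant fails to exist iff there are two suitable bisimilar models. The hard cases arise because a bisimulation class can hold many elements that differ on symbols outside the signature. With $\mc O$, $\mc I$ and $\mc Q$, one can single out exactly one element in each of infinitely many classes, and this suffices to run a counter machine. With $\mc S$ and $\mc H$, an element that travels along a transitive role outside the signature remembers the classes it has passed. A hierarchy of such roles then stores nested sets.

\paragraph{Overview of the Paper.}
Section~\ref{sec:rw} discusses related work and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} gives a model-theoretic criterion and divides Theorem~\ref{thm:main} into its parts. The upper bounds are proved in Sections~\ref{sec:up} and~\ref{sec:uptrans}, and the lower bounds in Section~\ref{sec:low}. Section~\ref{sec:cons} proves Theorem~\ref{thm:c2} and draws consequences for the size of interpolants.

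\section{Related Work}\label{sec:rw}

We take from~\cite{AJMOW} the reduction to joint consistency and the elimination of \emph{mosaics}, the sets of types realized in one bisimulation class. The twelve logics treated there fall under Point~3 of Theorem~\ref{thm:main}. Jung, Ko{\l}odziejski and Wolter compute interpolants under role inclusions~\cite{JKW25} and for hybrid logics~\cite{JKW26}. They also observe in~\cite{JKW26} that the \TwoExp{} bound extends to graded hybrid logic with the universal modality, that is, to $\mc{ALCOQ}^u$. Point~4 is a routine consequence of known interpolation theorems~\cite{KLWW,tCFS}. To our knowledge, Points~1 and~2, the cases of Point~3 that combine role inclusions with counting, and Theorem~\ref{thm:c2} are new.

The closest work on counting is by Kuijer, Tan, Wolter and Zakharyaschev~\cite{KTWZ}. They ask whether formulas with counting can be separated by a formula \emph{without} counting. They prove this undecidable for $\CT$ and for graded modal logic with inverse and nominals, and decidable by a mosaic method if inverse or nominals are dropped. We borrow their idea of keeping the registers of a Minsky machine in bisimulation classes. Their encoding relies on bisimulations that do not preserve the number of successors, so it does not apply when interpolants may count. Ours relies on the preservation of these numbers.

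Interpolant existence is decidable for the guarded and two-variable fragments~\cite{JW} and for weak K4~\cite{wK4}, and undecidable for two-variable logic with two equivalence relations~\cite{WZ}. A survey is given in~\cite{KWZ}. Our non-elementary lower bound uses nested counters in the manner of Stockmeyer~\cite{Stock}.

\section{Preliminaries}\label{sec:pre}

We use the standard syntax and semantics of DLs~\cite{BHLS}. Concepts of $\mc{ALC}$ are built from $\top$ and concept names by $\neg$, $\sqcap$ and $\exists r.C$, with the usual abbreviations. An ontology is a finite set of concept inclusions (CIs). The feature $\mc S$ allows axioms declaring a role transitive, and $\mc H$ allows role inclusions (RIs) $r\sq s$. The feature $\mc O$ adds nominals $\{a\}$, $\mc I$ adds inverse roles $r^-$, and $u$ adds concepts $\exists u.C$. The feature $\mc Q$ adds concepts $(\geq c\ r.C)$ with $c\ge1$ in binary. By a \emph{role} we always mean a role of the logic at hand other than $u$.

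Let $\sq^*$ be the reflexive and transitive closure of the RIs of an ontology, after adding $r^-\sq s^-$ for each $r\sq s$ if the logic has $\mc I$. A role is \emph{transitive} if it or its inverse is declared so. A role $r$ is \emph{simple} if there is no transitive $t\sq^*r$. As usual, only simple roles may occur in number restrictions. This applies to interpolants as well.

A \emph{signature} $\Sigma$ is a finite set of concept, role and individual names, and $\sig(X)$ is the signature of $X$. An \emph{$\Lmc(\Sigma)$-interpolant for $C_1\sq C_2$ under $\Omc$} is an $\Lmc$-concept $E$ over $\Sigma$ with $\Omc\models C_1\sq E$ and $\Omc\models E\sq C_2$. We consider the three problems of~\cite{AJMOW}.
\begin{itemize}
\item \emph{Generalized interpolant existence}: given $\Omc,C_1,C_2,\Sigma$, is there such an interpolant?
\item \emph{Interpolant existence}: the special case $\Omc=\Omc_1\cup\Omc_2$ and $\Sigma=\sig(\Omc_1,C_1)\cap\sig(\Omc_2,C_2)$.
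\item \emph{Projective definition existence}: given $\Omc,C,C_0,\Sigma$, is there an $\Lmc$-concept $E$ over $\Sigma$ with $\Omc\models C\sq(C_0\leftrightarrow E)$?
\end{itemize}
We use two known results.

\begin{fact}[\cite{AJMOW}]\label{fact:A}
If $\Lmc\in\Dall$ has $\mc H$ or $\mc O$, but neither $\mc S$ nor $\mc Q$, then generalized $\Lmc$-interpolant existence is \TwoExp-complete.
\end{fact}

\begin{fact}[{\cite{KLWW,tCFS,Tobies}, see also \cite[Section~4]{AJMOW}}]\label{fact:B}
If $\Lmc\in\Dall$ has none of $\mc S,\mc H,\mc O$, then $\Lmc$ has the CIP. Hence $\Lmc$-interpolant existence coincides with subsumption under $\Omc_1\cup\Omc_2$, which is \Exp-complete.
\end{fact}

Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \Tower{} consists of the problems decidable in time $\tow(e(n))$ for an elementary function $e$~\cite{Schmitz}. Hardness for \Tower{} refers to elementary many-one reductions. No \Tower-hard problem is elementary.

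\section{Main Results}\label{sec:main}

An \emph{instance} is a tuple $(\Omc,C_1,C_2,\Sigma)$. A symbol or role is \emph{visible} if its name is in $\Sigma$, and \emph{hidden} otherwise. A role is \emph{counted} if it is visible and simple and $\Lmc$ has $\mc Q$. We describe bisimulations by their classes.

\begin{definition}
A \emph{witness} for an instance consists of models $\Imc_1,\Imc_2$ of $\Omc$ with disjoint countable domains and a map $\chi$ that gives each of their elements a \emph{colour}, such that:
\begin{itemize}
\item[(W1)] elements of the same colour satisfy the same visible concept names and nominals;
\item[(W2)] if $\chi(x)=\chi(x')$, $r$ is a visible role and $q$ is a colour, then $x$ has an $r$-successor of colour $q$ iff $x'$ has one; if $r$ is counted, the numbers of such successors are equal in $\mathbb N\cup\{\omega\}$;
\item[(W3)] if $\Lmc$ has $u$, then every colour occurs in both models;
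\item[(W4)] some $d_1\in C_1^{\Imc_1}$ and $d_2\in C_2^{\Imc_2}$ have the same colour.
\end{itemize}
\end{definition}

We identify a colour with the set of its elements. The next two lemmas adapt results of~\cite{AJMOW}.

\begin{lemma}\label{lem:crit}
An instance has a witness iff there is no $\Lmc(\Sigma)$-interpolant for $C_1\sq\neg C_2$ under $\Omc$.
\end{lemma}

\begin{proof}
In a witness, elements of the same colour satisfy the same $\Lmc$-concepts over $\Sigma$, by induction on concepts. So (W4) excludes an interpolant.

Conversely, if there is no interpolant, two applications of compactness give models $\Imc_i$ of $\Omc$ and elements $d_i\in C_i^{\Imc_i}$ that satisfy the same $\Lmc$-concepts over $\Sigma$. Pass to $\omega$-saturated elementary extensions, and colour each element by the set of these concepts that it satisfies. By saturation, $x$ has at least $c$ many $r$-successors of colour $q$ iff for every $E\in q$ it has at least $c$ many $r$-successors in $E$. For visible $r$ this is determined by $\chi(x)$ whenever $c=1$ or $r$ is counted. So (W2) holds, and the same argument for $u$ gives (W3). All conditions are first-order properties of the two models together with the relation of having the same colour, so we may pass to a countable elementary substructure.
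\end{proof}

\begin{lemma}\label{lem:red}
Each of the three existence problems is equivalent, under polynomial time many-one reductions, to the non-existence of a witness.
\end{lemma}

\begin{proof}
For the generalized problem this is Lemma~\ref{lem:crit}. To reduce it to interpolant existence, let $\Omc',C_2'$ be copies of $\Omc,C_2$ with fresh hidden symbols, and add tautologies so that both $\Omc$ and $\Omc'$ mention all of $\Sigma$. The interpolants for $C_1\sq C_2$ under $\Omc$ are exactly those for $C_1\sq C_2'$ under $\Omc\cup\Omc'$. One direction follows by renaming, the other by substituting the original symbols for their copies. The same substitution shows that simple roles remain simple.

The definitions of $C_0$ under $\Omc$ and $C$ are the interpolants for $C\sqcap C_0\sq(C\to C_0)$. Conversely, for a fresh concept name $P$, the interpolants for $C_1\sq\neg C_2$ are the definitions of $P$ under $\Omc$ and $(C_1\sqcap P)\sqcup(C_2\sqcap\neg P)$.
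\end{proof}

We therefore study the existence of witnesses. Theorem~\ref{thm:main} is obtained as follows, and holds for the generalized problem too.
\begin{itemize}
\item In Point~1, hardness is Proposition~\ref{prop:undec}. The problem is r.e.\ because one can enumerate concepts and first-order proofs.
\item Point~2 consists of Propositions~\ref{prop:towerup} and~\ref{prop:towerlow}.
\item In Point~3, Lemma~\ref{lem:trans} removes transitive roles. The upper bound then follows from Proposition~\ref{prop:up} if $\Lmc$ has $\mc Q$, and from Fact~\ref{fact:A} otherwise. The lower bound is Proposition~\ref{prop:2exp}.
\item Point~4 follows from Lemma~\ref{lem:trans} and Fact~\ref{fact:B}.
\end{itemize}

\section{Upper Bound Proofs without Transitive Roles}\label{sec:up}

Fix an instance of size $n$. Let $\Xi$ consist of the subconcepts of $\Omc,C_1,C_2$ and the visible concept names and nominals. A \emph{type} is a subset of $\Xi$ that respects the Boolean connectives and the CIs of $\Omc$, together with a \emph{side} $i\in\{1,2\}$. An element $x$ of $\Imc_i$ has a type $\tp(x)$ of side $i$. The \emph{mosaic of a colour} is the set of types of its elements. For use in Section~\ref{sec:uptrans}, we prove slightly more than is needed here.

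\begin{proposition}\label{prop:up}
Let $\Lmc$ not have $\mc S$, and not have both $\mc O$ and $\mc I$. Suppose we are given an instance of size $n$, an arbitrary choice of the visible roles that are counted, and a family $\mc F$ of sets of types. One can decide in time $2^{2^{\poly(n)}}$ whether there is a witness in which the mosaic of every colour is in $\mc F$.
\end{proposition}

We first try all ways of fixing, for each side, which concepts $\exists u.C\in\Xi$ are true. We keep only the types that agree with this choice and that contain $\exists u.C$ whenever they contain $C$. A \emph{mosaic} is a nonempty $T\in\mc F$ made of such types, which agree on the visible concept names and nominals. If $\Lmc$ has $u$, then $T$ must contain types of both sides. A set of mosaics \emph{meets the goals} if
\begin{itemize}
\item one of them contains a type of side~1 with $C_1$ and a type of side~2 with $C_2$, and
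\item for each $\exists u.C$ chosen true on side $i$, one of them contains a type of side $i$ with $C$.
\end{itemize}

Read $\exists r.C$ as $(\geq1\ r.C)$. Let $\mc N$ be the set of number restrictions in $\Xi$ and $m\geq1$ a bound on their numbers. A \emph{label} is a nonempty set $\rho$ of roles over the role names of the instance that is closed upwards under $\sq^*$. An edge with label $\rho$ belongs to exactly the roles in $\rho$. A \emph{neighbourhood} for a type $t$ is a multiset $\mu$ of pairs $(\rho,t')$, with $t'$ on the side of $t$ and multiplicities in $\mathbb N\cup\{\omega\}$. In a witness, the edges from $x$ into a colour $q$ form a neighbourhood $\mu_{x,q}$.

The \emph{profile} of $\mu$ maps each $(\geq c\ r.C)\in\mc N$ to the number of pairs in $\mu$ with $r\in\rho$ and $C\in t'$, cut off at $m$. There are $2^{\poly(n)}$ profiles. The \emph{degree} of $\mu$ records, for each counted role $r$, the number of pairs with $r\in\rho$. For every other visible role it records whether this number is positive. Profiles $g_1,\dots,g_k$ \emph{fit} $t$ if each $\nu=(\geq c\ r.C)\in\mc N$ is in $t$ iff $\sum_jg_j(\nu)\geq c$.

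Below we construct labelled graphs whose vertices carry types. Each nominal occurs at exactly one vertex of each side, the goals are met, and the edges at each vertex fit its type. Induction on concepts then shows that each vertex realizes its type, so the two sides are models of $\Omc$.

We also need to decide whether exponentially many neighbourhoods exist that have prescribed profiles, supports or equal degrees. Guess which multiplicities are zero, which are infinite and which are neither. What remains is an integer linear program of size $2^{\poly(n)}$. So all such tests take doubly exponential time.

\subsection{DLs without Inverse Roles}

Call a mosaic \emph{named} if one of its types contains a nominal. We try all sets $\mc K$ of named mosaics such that, for each side and each nominal in $\Xi$, there is exactly one pair $(T,t)$ with $t\in T\in\mc K$ in which $t$ has that side and contains that nominal. Since $|\mc K|\leq2n$, there are doubly exponentially many choices.

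A \emph{fan} for a mosaic $T$ is a list of mosaics $T_1,\dots,T_k$ with $k\leq|T|\,|\mc N|\,m$, in which no named mosaic is repeated, together with neighbourhoods $\mu_{t,j}$ for $t\in T$ and $j\leq k$. We require that
\begin{itemize}
\item $\mu_{t,j}$ uses only types from $T_j$, and uses each type containing a nominal at most once;
\item the degree of $\mu_{t,j}$ depends only on $j$;
\item the profiles of $\mu_{t,1},\dots,\mu_{t,k}$ fit $t$.
\end{itemize}
Start with $\mc K$ and all unnamed mosaics, and repeatedly delete any mosaic that has no fan among the remaining ones. Accept if $\mc K$ survives and the survivors meet the goals. This takes doubly exponential time.

Suppose there is a witness, and let $\mc K$ consist of the named mosaics of its colours. Consider a colour $p$ with mosaic $T$. For each $t\in T$ pick $x_t\in p$ of type $t$, and for each $(\geq c\ r.C)\in t$ pick $c$ many $r$-successors of $x_t$ in $C$. Let $q_1,\dots,q_k$ be the distinct colours of all these successors. Their mosaics and the $\mu_{x_t,q_j}$ form a fan. Hence no mosaic of the witness is deleted.

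Conversely, suppose the procedure accepts. Create one colour for each mosaic in $\mc K$ and infinitely many for each other survivor. A colour has one element for each type of its mosaic that contains a nominal, and $\omega$ elements for each other type. For each colour $p$, take a fan for its mosaic and distinct colours $q_1,\dots,q_k$ with mosaics $T_1,\dots,T_k$. Give each $x\in p$ of type $t$ edges to distinct elements of $q_j$ as prescribed by $\mu_{t,j}$. This is a witness.

\subsection{DLs with Inverse Roles and without Nominals}

Now one representative per type is not enough, since each kind of edge that a colour needs must be offered by some element of the neighbouring colour.

A \emph{port} is a set of pairs $(t,g)$ of a type and a profile. A \emph{link} between ports $U$ and $U'$ consists of two sets $X,Y$ of pairs $(t,\mu)$, with $\mu$ a neighbourhood for $t$, such that
\begin{enumerate}
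\item[(i)] replacing neighbourhoods by their profiles turns $X$ into $U$ and $Y$ into $U'$;
\item[(ii)] all neighbourhoods in $X$ have the same degree, and so do those in $Y$;
\item[(iii)] for all $t,\rho,t'$: some $(t,\mu)\in X$ has $(\rho,t')\in\mu$ iff some $(t',\mu')\in Y$ has $(\rho^-,t)\in\mu'$.
\end{enumerate}
It suffices to keep one member of $X$ for each pair in $U$ and one for each triple $(t,\rho,t')$, and likewise for $Y$. So the existence of a link can be tested in doubly exponential time.

A \emph{row} of a list of ports $U_1,\dots,U_k$ is a tuple $(t,g_1,\dots,g_k)$ such that $(t,g_j)\in U_j$ for all $j$ and the $g_j$ fit $t$. The list is a \emph{star} if $k\geq1$, the types occurring in each $U_j$ form one and the same mosaic, and every pair in every $U_j$ extends to a row.

For colours $p,q$ of a witness, let $U(p,q)$ consist of the pairs $(\tp(x),\text{profile of }\mu_{x,q})$ with $x\in p$. The ports $U(p,q)$ and $U(q,p)$ are linked by the actual neighbourhoods.

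\begin{lemma}\label{lem:star}
For all colours $p,q_0$ of a witness there is a set $W\ni q_0$ of $2^{\poly(n)}$ colours such that $(U(p,q))_{q\in W}$ is a star.
\end{lemma}

\begin{proof}
Let $\kappa=|\mc N|\,m+1$. Call a profile \emph{harmless} for $t$ if it vanishes on $\mc N\setminus t$. An element of type $t$ has a profile that is not harmless towards fewer than $\kappa$ colours. For each type $t$ in $p$ pick one element of that type, and put all these colours into a set $W_0$. Then for $q\notin W_0$, the port $U(p,q)$ offers every type in $p$ a harmless profile. Next, for each pair $(t,g)$, select $\kappa$ colours $q\notin W_0$ with $(t,g)\in U(p,q)$, or all of them if there are fewer. Let $W$ consist of $q_0$, the colours in $W_0$ and the selected colours.

Let $q\in W$, and let $(t,g)\in U(p,q)$ come from $x\in p$. Choose a set $V\ni q$ of at most $\kappa$ colours that contains enough successors of $x$ to satisfy all number restrictions in $t$. We define a row. On $W_0\cup(V\cap W)$ use the actual profiles of $x$. Now consider the colours $q'\in V\setminus W$ in turn, and let $g'$ be the profile of $x$ towards $q'$. Since $q'$ was not selected, $\kappa$ other colours were selected for $(t,g')$. One of them is outside $V$ and still unused; give it the profile $g'$. On the rest of $W$ use harmless profiles.

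The restrictions in $t$ are satisfied by the choice of $V$. For a restriction outside $t$, the positive terms of the sum are actual contributions of distinct colours to $x$, so the sum stays below the threshold. Thus we have a row extending $(t,g)$.
\end{proof}

The procedure starts with the doubly exponentially many stars within this length bound. It repeatedly deletes any star with a port that is not linked to a port of a remaining star. It accepts if the mosaics of the surviving stars meet the goals. If there is a witness, none of the stars given by Lemma~\ref{lem:star} is deleted, so the procedure accepts.

Conversely, suppose it accepts. We build a forest of colours, each carrying a surviving star, with one root for each goal. For each port of a colour $p$, except the port that attaches $p$ to its parent, create a child whose star has a linked port. The elements of $p$ are $\omega$ copies of each row of its star.

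Consider adjacent colours $p,q$ and a link $(X,Y)$ between the ports that join them. By (i), we can assign to each element of $p$ a member of $X$ that has its type and its profile at this port, using every member infinitely often. Do the same for $q$ and $Y$. Each element now has countably many half-edges prescribed by its neighbourhood. List all of them in a sequence of order type at most $\omega$. Join each half-edge that is still free to a matching half-edge of an element not yet touched. By (iii) there always is one, and no two elements are joined twice. The edges at each element now fit its type, and (W2) follows from (ii). This gives a witness and completes the proof of Proposition~\ref{prop:up}.

\section{Upper Bound Proofs with Transitive Roles}\label{sec:uptrans}

\subsection{DLs without Role Inclusions}

Here the usual elimination of transitivity (see~\cite{Tobies}) works.

\begin{lemma}\label{lem:trans}
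If $\Lmc$ does not have $\mc H$, then witness existence reduces in polynomial time to witness existence without transitivity axioms, with the same roles counted as before. If $\Lmc$ has $\mc Q$ but neither $\mc H$ nor $\mc O$, then all visible roles may be taken to be counted in the new instance.
\end{lemma}

\begin{proof}
Replace the transitivity axioms by the CIs $\exists t.\exists t.C\sq\exists t.C$, for all $\exists t.C\in\Xi$ with $t$ transitive. A witness for the old instance is one for the new instance. Conversely, in a witness for the new instance, replace each such $t$ by its transitive closure. The added CIs ensure that no type changes. Condition (W2) is preserved since $t$ is not counted.

For the second claim, replace each element $x$ by copies $(x,i)$, $i<\omega$. Turn an edge $(x,y)$ of a formerly transitive role name into all edges $((x,i),(y,j))$, and any other edge into the edges $((x,i),(y,i))$. Types are unchanged. For the formerly transitive roles, all numbers in (W2) are now $0$ or $\omega$.
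\end{proof}

\subsection{DLs with Role Inclusions}

With RIs, closing a hidden transitive role creates new visible edges, and all other elements of the same colour have to match them. We show that the roles involved can be enlarged until they have a finite description.

Call a role \emph{free} if it is not simple or $\Lmc$ does not have $\mc Q$. Inverses and superroles of free roles are free. Free roles are not counted and occur in concepts only in the form $\exists r.C$. A \emph{sorting} of a witness is a map $\lambda$ from its elements to a finite set of \emph{sorts} such that $\lambda(x)$ determines $\tp(x)$, including the side. A relation is \emph{regular} if membership of $(x,y)$ depends only on $\lambda(x)$ and $\lambda(y)$.

\begin{lemma}\label{lem:reg}
If an instance of size $n$ has a witness, then it has a witness and a sorting with at most $\tow(O(n))$ sorts for which all free roles of the instance are regular.
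\end{lemma}

\begin{proof}
Start with $\lambda=\tp$. We treat the $\sq^*$-equivalence classes of free roles one at a time, superroles first, and each class together with its inverse. Let $R$ be the common extension, in the two models, of the roles in the current class. Put
\[R_0=\{(x,y)\mid\lambda(x)=\lambda(x')\text{ and }\lambda(y)=\lambda(y')\text{ for some }(x',y')\in R\}.\]
All strict superroles are already regular, so they contain $R_0$. Moreover, replacing $R$ by any relation between $R$ and $R_0$ changes no type, by induction on concepts.

If the class contains no transitive role, let $R_1=R_0$ and $\lambda'=\lambda$. Otherwise let $S(x)$ and $P(x)$ be the sets of sorts of the $R$-successors and $R$-predecessors of $x$, and put
\[R_1=\{(x,y)\mid\lambda(y)\in S(x),\ \lambda(x)\in P(y),\ S(y)\subseteq S(x),\ P(x)\subseteq P(y)\}.\]
This relation is transitive, and it is regular for $\lambda'=(\lambda,S,P)$. As $R$ is transitive, $R\subseteq R_1\subseteq R_0$.

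If the class contains no visible role, let $R_2=R_1$. Otherwise write $p\rightsquigarrow q$ if every element of colour $p$ has an $R_1$-successor of colour $q$ and, in case $\Lmc$ has $\mc I$, every element of colour $q$ has an $R_1$-predecessor of colour $p$. Put
\[R_2=\{(x,y)\in R_1\mid\chi(x)\rightsquigarrow\chi(y)\}.\]
Then $R\subseteq R_2$ by (W2), and $R_2$ itself satisfies (W2). If $R_1$ is transitive, then so are $\rightsquigarrow$ and $R_2$. Whether $p\rightsquigarrow q$ holds depends only on the sets of $\lambda'$-sorts occurring in $p$ and $q$. So $R_2$ is regular for the sorting
\[\lambda''(x)=\bigl(\lambda'(x),\{\lambda'(x')\mid\chi(x')=\chi(x)\}\bigr).\]

If the class equals its inverse, then $\Lmc$ has $\mc I$ and $R$ is symmetric, and hence so are $R_0,R_1,R_2$. We may therefore interpret the roles of the class by $R_2$ and their inverses by $R_2^{-1}$. The result is a witness, and we continue with $\lambda''$. There are at most $n$ steps, and each costs two exponentials.
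\end{proof}

\begin{proposition}\label{prop:towerup}
If $\Lmc\in\Dall$ does not have all of $\mc O,\mc I,\mc Q$, then witness existence is in \Tower.
\end{proposition}

\begin{proof}
Let $N$ be the bound from Lemma~\ref{lem:reg}. Suppose first that $\Lmc$ does not have $\mc Q$, so that all roles can be made regular. Let $M(x)$ be the set of sorts in the colour of $x$. Take the pairs $(\lambda(x),M(x))$ as elements, colour them by their second component, and interpret all symbols according to the first. The element named by a nominal in $\Xi$ is alone in its sort, so it yields a single pair. Types and (W1)--(W4) depend only on sorts and on the sets $M(x)$, so they are preserved. Hence there is a witness with at most $N2^N$ elements, and we can search for it.

Now let $\Lmc$ have $\mc Q$, and therefore not both $\mc O$ and $\mc I$. We enumerate all choices of a set $\Lambda$ of at most $N$ sorts, a type for each sort, relations $R_r\subseteq\Lambda^2$ for the free roles $r$, and a family $\mc M$ of subsets of $\Lambda$, such that:
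\begin{enumerate}
\item[(a)] the $R_r$ relate only sorts of the same side, and they respect inverses, transitivity and the RIs between free roles;
\item[(b)] if $(\sigma,\sigma')\in R_r$, $\exists r.C\in\Xi$ and $C$ is in the type of $\sigma'$, then $\exists r.C$ is in the type of $\sigma$;
\item[(c)] if $r$ is free and visible, $M,M'\in\mc M$, and some sort in $M$ has an $R_r$-successor in $M'$, then every sort in $M$ has one.
\end{enumerate}
For each choice, modify the instance as follows. Drop the transitivity axioms and remove the free roles from $\Sigma$. Add hidden concept names $A_\sigma$ for $\sigma\in\Lambda$, with CIs stating that they partition the domain, that $A_\sigma$ agrees on $\Xi$ with the type of $\sigma$, and that $A_\sigma\sq\forall r.\bigsqcup_{(\sigma,\sigma')\in R_r}A_{\sigma'}$ for each free $r$. Apply Proposition~\ref{prop:up}, using $\mc F$ to require that each element lies on the side of its sort and that the set of sorts of each colour is in $\mc M$.

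A witness as in Lemma~\ref{lem:reg} provides a choice for which this test succeeds. Conversely, take a witness for a modified instance and enlarge each free role $r$ to the set of all pairs whose sorts are in $R_r$. By (a), and since superroles of free roles are free, all RIs and transitivity axioms hold. By (b) no type changes, and by (c) the visible free roles satisfy (W2). So we have a witness for the original instance. The running time is elementary in $N$.
\end{proof}

\section{Lower Bound Proofs}\label{sec:low}

We will use the following observation twice. Suppose an instance contains no nominals or number restrictions and has a witness when no role is counted. Then it has one when all visible roles are counted: replace each element by $\omega$ copies and each edge by all edges between the copies. This \emph{blow-up} preserves types, RIs and transitivity.

\subsection{DLs with Nominals or Role Inclusions}

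\begin{proposition}\label{prop:2exp}
If $\Lmc\in\Dall$ has $\mc H$ or $\mc O$, but not all of $\mc O,\mc I,\mc Q$, then witness existence is \TwoExp-hard.
\end{proposition}

\begin{proof}
We reduce from the logic $\Lmc_0$ obtained by removing $\mc S$ and $\mc Q$, using Fact~\ref{fact:A}. If $\Lmc$ does not have $\mc Q$, the identity is a reduction. By the blow-up, this is also so if $\Lmc$ does not have $\mc O$.

In the remaining case $\Lmc$ does not have $\mc I$. Take a fresh visible concept name $V$ and a fresh visible role name $w$. Define $C^*$ by recursively replacing $\exists r.D$ by $\exists r.\exists w.(V\sqcap D^*)$ and $\exists u.D$ by $\exists u.(V\sqcap D^*)$. The new instance has the concepts $V\sqcap C_i^*$, the old RIs, the CIs $V\sqcap C^*\sq D^*$ for $C\sq D\in\Omc$, and $\{a\}\sq V$ for all nominals of the old instance.

Given a witness for the new instance, compose each role with $w$ and restrict to $V$. This is an $\Lmc_0$-witness for the old one. Conversely, given an $\Lmc_0$-witness, let $V$ be its set of elements. For each $y\in V$ add elements $(y,i)$, $i<\omega$, with a new colour determined by $\chi(y)$ and a single $w$-edge to $y$. Replace each $r$-edge $(x,y)$ by $r$-edges from $x$ to all $(y,i)$. In (W2), the numbers for the old roles are now $0$ or $\omega$, and $w$ is functional. So this is an $\Lmc$-witness.
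\end{proof}

\subsection{DLs with Nominals, Inverse Roles and Counting}\label{sec:undec}

\begin{proposition}\label{prop:undec}
If $\Lmc\in\Dall$ has $\mc O$, $\mc I$ and $\mc Q$, then the non-existence of a witness is r.e.-hard.
\end{proposition}

We reduce the halting problem for deterministic two-counter machines started with both counters zero~\cite{Minsky}. View a machine as a finite set of transitions $\delta$ between states. Each transition increments a counter, decrements a positive counter, or requires a counter to be zero. The machine does not halt iff it has an infinite run.

The visible symbols are role names $r,s$ and concept names $Z$ and $A_\delta$. The hidden symbols are an individual name $a$, a role name $h$ and concept names $K_1,K_2$. Let $M$ abbreviate $\exists s^-.\{a\}$, and put
\begin{align*}
\Omc&=\{\top\sq\exists h.\{a\}\sqcap(\leq1\ r.\top)\sqcap(\leq1\ r^-.\top)\},\\
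C_1&=\{a\}\sqcap({=}1\ s.Z)\sqcap\forall s.(\exists r.M\sqcap\forall r^-.M),\\
C_2&=\{a\}\sqcap\forall h^-.D.
\end{align*}
The role $h$ makes $a$ a spy point~\cite{ABM}, so $C_2$ forces $D$ to hold everywhere. The concept $D$ is the conjunction of the following, for all $\delta$ and $k\in\{1,2\}$:
\begin{align*}
Z&\to\neg K_1\sqcap\neg K_2\sqcap\textstyle\bigsqcup_{\delta'\text{ leaves the initial state}}A_{\delta'}\\
A_\delta&\to\forall r.\textstyle\bigsqcup_{\delta'\text{ leaves the target of }\delta}A_{\delta'}\\
A_\delta\sqcap M&\to\neg K_k\sqcap\forall r.K_k&&\text{if $\delta$ increments counter $k$,}\\
A_\delta\sqcap M&\to K_k\sqcap\forall r.\neg K_k&&\text{if $\delta$ decrements counter $k$,}\\
A_\delta\sqcap\neg M&\to(K_k\leftrightarrow\exists r.K_k)&&\text{if $\delta$ changes counter $k$,}\\
A_\delta&\to(K_k\leftrightarrow\exists r.K_k)&&\text{if $\delta$ does not change counter $k$,}\\
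A_\delta&\to\neg K_k&&\text{if $\delta$ requires counter $k$ to be zero.}
\end{align*}

\begin{lemma}\label{lem:minsky}
The instance has a witness iff the machine has an infinite run.
\end{lemma}

\begin{proof}
Take a witness; then $d_i=a^{\Imc_i}$. In $\Imc_1$, let $y_0$ be the unique $s$-successor of $d_1$ in $Z$, and let $y_{i+1}$ be the $r$-successor of $y_i$. All $y_i$ exist and are $s$-successors of $d_1$. Put $q_i=\chi(y_i)$.

We claim that $y_i$ is the only $s$-successor of $d_1$ of colour $q_i$. For $i=0$ this holds because $Z$ is visible. An $s$-successor $z$ of $d_1$ of colour $q_{i+1}$ has an $r$-predecessor of colour $q_i$, by (W2). By $C_1$ this predecessor is an $s$-successor of $d_1$, so it is $y_i$ by induction. Hence $z=y_{i+1}$.

Let $X_i$ be the set of elements of $\Imc_2$ of colour $q_i$. Since $s$ is counted, the claim shows that $X_i$ contains exactly one element of $M$. By (W2) and functionality, $r$ is a bijection from $X_i$ to $X_{i+1}$. The first two conjuncts of $D$, with (W1), give a sequence $\delta_0,\delta_1,\dots$ of consecutive transitions from the initial state such that $A_{\delta_i}$ holds throughout $X_i$. The numbers $|X_0\cap K_k^{\Imc_2}|$ are zero. By the other conjuncts, $\delta_i$ is enabled at the values $|X_i\cap K_k^{\Imc_2}|$ and changes them to the values for $i+1$. So we have an infinite run.

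Conversely, let $\delta_0,\delta_1,\dots$ be a run, with value $c_k(i)$ of counter $k$ before step $i$. Both models are built on copies of the set $\{o_j,y_{j,i}\mid i,j<\omega\}$. The name $a$ denotes $o_0$, and every element has an $h$-edge to it. The element $y_{j,i}$ has an $r$-edge to $y_{j,i+1}$ and satisfies $A_{\delta_i}$. It satisfies $Z$ iff $i=0$, and $K_k$ iff $j<c_k(i)$.

The two models differ only in $s$. In $\Imc_1$ it consists of the pairs $(o_j,y_{j,i})$. In $\Imc_2$ it consists of the pairs $(o_j,y_{\pi_i(j),i})$, where $\pi_i$ is a permutation of $\omega$ chosen as follows. If $\delta_i$ increments counter $k$, then $\pi_i(0)=c_k(i)$. If it decrements counter $k$, then $\pi_i(0)=c_k(i)-1$. Otherwise $\pi_i$ is arbitrary. Then $o_0$ satisfies $C_1$ in $\Imc_1$ and $C_2$ in $\Imc_2$. Give all $o_j$ one colour, and for each $i$ give all $y_{j,i}$ one further colour. In each model, the $r$-edges or $s$-edges from one colour to another form a perfect matching or are absent, in the same way in both models. So (W1)--(W4) hold.
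\end{proof}

\subsection{DLs with Transitive Roles and Role Inclusions}\label{sec:tower}

\begin{proposition}\label{prop:towerlow}
If $\Lmc\in\Dall$ has $\mc S$ and $\mc H$, then witness existence is \Tower-hard.
\end{proposition}

Let $N_1=1$ and $N_{k+1}=2^{N_k}$. We reduce the following \emph{corridor problem}. We are given $n\geq2$ in unary, an alphabet $\Gamma$, and finite automata for languages $\mn{Init}\subseteq\Gamma^*$ and $\mn{Step}\subseteq(\Gamma\times\Gamma)^*$. The question is whether there is an infinite sequence $w_0,w_1,\dots$ of words of length $N_n$ with $w_0\in\mn{Init}$ and $(w_i,w_{i+1})\in\mn{Step}$ for all $i$. This can express that a deterministic Turing machine with $N_n$ tape cells does not halt on a given input, so it is \Tower-hard.

We first restate the problem using nested counters in which only \emph{inequality} of addresses needs to be certified. We then encode these certificates as witnesses.

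\paragraph{Entries and lines.}
A \emph{$1$-entry} is a word $\langle_1\rangle_1$. For $1\leq k\leq n$, a \emph{$(k+1)$-entry} is a word $\langle_{k+1}E_0\cdots E_l\rangle_{k+1}$, where $l\geq0$ and the $E_j$ are $k$-entries, called its \emph{children}. A $k$-entry with $k\leq n$ carries a \emph{value} and a \emph{promise}. These are bits if $k<n$, and letters of $\Gamma$ if $k=n$. The \emph{address} of a $1$-entry is $0$. For $2\leq k\leq n$, the address of a $k$-entry is the number spelled by the values of its children, least significant bit first.

Every $1$-entry is \emph{correct}. A $(k+1)$-entry is correct if its children are correct and have the addresses $0,1,\dots,N_k-1$ in this order. So a correct $k$-entry has an address below $N_k$. We impose three local rules.
\begin{itemize}
\item[(L1)] A $2$-entry has one child. In a $(k+1)$-entry with $k\geq2$, the first child has address $0$, and a child is the last one iff all its own children have value $1$.
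\item[(L2)] In a $(k+1)$-entry with $k<n$ and $l$ children, the promises of the children spell the address of the entry plus one, modulo $2^l$.
\item[(L3)] In an $(n+1)$-entry, the values and promises of the children spell a word in $\mn{Step}$. In the first $(n+1)$-entry, the values spell a word in $\mn{Init}$.
\end{itemize}
The \emph{main line} is an infinite sequence of $(n+1)$-entries. A \emph{test line} of level $k<n$ consists of one $k$-entry, its \emph{root}, and has a \emph{parameter} $\beta\in\{0,1,*\}$. The $k$-entries on a line are numbered consecutively, so each has a parity. The \emph{tag} of an entry is the parity of its parent, or $*$ if the entry is a root.

Lines are generated letter by letter by a nondeterministic automaton. Its state records the current letter, the parameter of the line, and the parities of the entries containing the current position. At a closing letter it also records the value and promise of the entry being closed. For each level it holds the information needed to enforce (L1)--(L3) as it goes: a carry, a few flags, or states of the given automata. In particular, it closes an entry as soon as (L1) demands. Such an automaton can be built in exponential time. It has an initial state $q_0$ for the main line and an initial state $q_{k,\beta}$ for each kind of test line. Its final states are those that close a root.

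From now on a \emph{line} is a run of this automaton that is infinite or ends in a final state. We do not assume that every entry opened on a line is closed. We write $q(i)$ for the state at position $i$, and $\first(F)$ and $\last(F)$ for the first and last positions of a closed entry $F$.

\paragraph{Systems.}
A \emph{system} is a family of lines generated as follows. It contains a main line. Closed $k$-entries $F,F'$ with $k\leq n$ form a \emph{pair of level $k$} in two situations.
\begin{itemize}
\item[(P1)] $F$ is a child of a $(k+1)$-entry, and $F'$ is a child of the next $(k+1)$-entry on the same line. The pair \emph{clashes} if the promise of $F$ differs from the value of $F'$.
\item[(P2)] $F'$ is the root of the test line of a clashing pair $(F_0,F_1)$, and $F$ is a child of $F_0$ or $F_1$. The pair \emph{clashes} if $F$ is a child of $F_0$ and the values of $F$ and $F'$ differ, or if $F$ is a child of $F_1$ and these values agree.
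\end{itemize}
For each clashing pair $(F_0,F_1)$ of level $k\geq2$, the system contains its own test line of level $k-1$, whose parameter is the tag of $F_1$. No pair of level $1$ may clash.

The root of a test line is meant to name a bit at which the addresses of $F_0$ and $F_1$ differ. The two members of a pair always have different tags. So in (P2), the parameter and the tag of the parent of $F$ tell us whether that parent is $F_0$ or $F_1$. Whether a pair clashes is therefore determined by the two states that close $F$ and $F'$. We say that these \emph{states clash} if the pair does.

\begin{lemma}\label{lem:system}
A system exists iff the corridor problem has a solution. In every system, all entries are closed.
\end{lemma}

\begin{proof}
Given a solution, build the main line from correct entries, with values $w_i$ and promises $w_{i+1}$ on the children of the $i$th $(n+1)$-entry. We will use only correct entries, with promises as in (L2). Then consecutive $k$-entries on a line have consecutive addresses modulo $N_k$, and so the members of a clashing pair of kind (P1) have different addresses. Suppose a clashing pair $(F_0,F_1)$ has different addresses. Its level is then at least $2$. Choose an address $\alpha$ at which the children of $F_0$ and $F_1$ have different values. As the root of the test line, take a correct entry with address $\alpha$ whose value is that of the child of $F_0$ at $\alpha$. Neither child with address $\alpha$ clashes with this root. So the new clashing pairs again have different addresses, and we obtain a system.

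Conversely, given a system, we prove two statements by induction on $k$.
\begin{itemize}
\item[$(a_k)$] Every $k$-entry that is opened is closed and correct ($k\leq n+1$).
\item[$(b_k)$] The members of a clashing pair of level $k$ have different addresses ($k\leq n$).
\end{itemize}
Statements $(a_1)$, $(a_2)$ and $(b_1)$ are immediate. For $(a_{k+1})$ with $k\geq2$, let $E,E'$ be consecutive children of a $(k+1)$-entry. They are correct by $(a_k)$. By $(b_{k-1})$, a child of $E$ and a child of $E'$ with the same address do not clash. So by (L2) the address of $E'$ is that of $E$ plus one, modulo $N_k$. Now (L1) gives $(a_{k+1})$.

For $(b_k)$ with $k\geq2$, suppose that $F_0,F_1$ clash and have the same address. Let $G$ be the root of their test line. All three entries are correct, so $F_0$ and $F_1$ each have a child with the address of $G$. These two children have the same value, so one of them clashes with $G$. This contradicts $(b_{k-1})$.

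Finally, $(a_{n+1})$, $(b_n)$ and (L3) show that the main line spells a solution.
\end{proof}

\paragraph{The instance for DLs without inverse roles.}
Below, $p,q,q'$ range over states and $\pi$ over $\{0,1\}$. The index $k$ ranges over $1,\dots,n$, except that $s_k,e_k,t_k$ exist only for $k<n$. The visible symbols are concept names $A_q$ and role names $b,v,\sigma_{k,\pi},s_k$. The hidden role names are $m_q$, $e_k$, and the transitive roles $j_{k,\pi}$ and $t_k$. The RIs are
\begin{gather*}
m_q\sq b,\qquad e_k\sq b,\qquad m_q\sq v\sq t_{n-1},\qquad j_{k,\pi}\sq\sigma_{k,\pi}\sq t_{n-1},\\
m_q\sq j_{k,\pi}\ \text{ unless $q$ opens a $(k+1)$-entry of parity $\pi$},\\
e_k\sq t_k\sq s_k,\qquad s_k\sq t_{k-1}\ \ (k\geq2).
\end{gather*}
The hidden concept names are $\mn{Main}$, $\mn{Gen}$, $\mn{Own}_k$, and $\mn{Cand}_p$ for each state $p$ that closes an entry with tag $0$ or $1$. The CIs are as follows.
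\begin{itemize}
\item[(A1)] $\mn{Main}\sqcap A_q\sq\bigsqcup_{q\to q'}\exists m_{q'}.(\mn{Main}\sqcap A_{q'})$, if $q$ is not final.
\item[(A2)] $\mn{Gen}\sq\forall b.\mn{Gen}$; and $\mn{Gen}\sqcap A_q\sq\mn{Own}_k$, if $q$ opens a $k$-entry.
\item[(A3)] $X\sqcap A_q\sq\forall v.X$, if $q$ does not close a $k$-entry and $X$ is $\mn{Own}_k$ or $\mn{Cand}_p$ with $p$ closing a $k$-entry.
\item[(A4)] $\mn{Own}_k\sqcap A_p\sq\forall\sigma_{k,\pi}.(A_q\to\mn{Cand}_p)$, if $p$ closes a $k$-entry with tag $\pi$ and $q$ opens a $k$-entry with tag $1-\pi$.
\item[(A5)] $\mn{Own}_k\sqcap A_p\sq\forall s_k.(A_{q_{k,\beta}}\to\mn{Cand}_p)$ for all $\beta$, if $k<n$ and $p$ closes a $k$-entry with tag $0$ or $1$.
\item[(A6)] $\mn{Cand}_p\sqcap A_q\sq\exists e_{k-1}.(\mn{Main}\sqcap A_{q_{k-1,\beta}})$, if $p,q$ close $k$-entries and clash, and $\beta$ is the tag of the entry closed by $q$. For $k=1$ the right-hand side is $\bot$.
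\end{itemize}
Let $C_1=\mn{Main}\sqcap A_{q_0}$ and $C_2=\mn{Gen}$.

\begin{lemma}\label{lem:sound}
If this instance has a witness, then a system exists.
\end{lemma}

\begin{proof}
Each line will be read off, using (A1), from a path of $\mn{Main}$-elements. The main line starts at $d_1$. Let $c(i)$ be the colour of the element at position $i$. All elements of $c(i)$ satisfy $A_{q(i)}$ and have a $v$-successor in $c(i+1)$, if that position exists. Test lines will start at $e_k$-successors of elements of earlier colours $c(i)$. Since $m_q,e_k\sq b$ and $d_2$ satisfies $\mn{Gen}$, every $c(i)$ then contains a $\mn{Gen}$-element. So by (A2) and (A3), each closed $k$-entry $F$ with $k\leq n$ has a $v$-path of $\mn{Own}_k$-elements through the colours of its positions. Let $x_F$ be the last element of this path.

We construct for each pair $(F,F')$ of level $k$ a \emph{thread}. It consists of the path to $x_F$, then one $\sigma_{k,\pi}$-edge or $s_k$-edge, and then a $v$-path of $\mn{Cand}_p$-elements through the colours of the positions of $F'$. Here $p$ is the state closing $F$.

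Let the pair be of kind (P1), and let $\pi$ be the tag of $F$. The $\mn{Main}$-elements provide a $j_{k,\pi}$-edge from $c(\last(F))$ to $c(\first(F'))$. By (W2), $x_F$ has a $\sigma_{k,\pi}$-successor in $c(\first(F'))$. Now (A4) and (A3) give the thread.

Suppose a pair $(F_0,F_1)$ of level $k$ has a thread and clashes. By (A6), $k\geq2$ and the last element of the thread has an $e_{k-1}$-successor $z$, at which we start the test line. All edges of the thread, and the edge to $z$, belong to $t_{k-1}$. Hence every element of the thread has an $s_{k-1}$-edge to $z$. The thread visits $c(\last(F))$ for each child $F$ of $F_0$ or $F_1$. So by (W2), $x_F$ has an $s_{k-1}$-successor in the colour of $z$. Now (A5) and (A3) give the threads of the new pairs of kind (P2).
\end{proof}

\begin{lemma}\label{lem:complete}
If a system exists and $\Lmc$ does not have $\mc I$, then the instance has a witness.
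\end{lemma}

\begin{proof}
We build one interpretation and take two copies of it. The colours are the positions of the system, and the elements at position $i$ satisfy $A_{q(i)}$ and no other visible concept name. By the blow-up we may ignore counting. The elements at position $i$ are:
\begin{itemize}
\item $\mathrm{main}(i)$ in $\mn{Main}$, $\mathrm{gen}(i)$ in $\mn{Gen}$, and a \emph{sink} that satisfies no hidden concept name;
\item $\mathrm{own}(F,i)$ in $\mn{Own}_k$, for each $k$-entry $F$ with $k\leq n$ that contains $i$, where we identify $\mathrm{own}(F,\first(F))$ with $\mathrm{gen}(\first(F))$;
\item $\mathrm{cand}(F,F',i)$ in $\mn{Cand}_{q(\last(F))}$, for each pair $(F,F')$ such that $F'$ contains $i$.
\end{itemize}
The \emph{base edges} are the following.
\begin{itemize}
\item An $m_{q(i+1)}$-edge from $\mathrm{main}(i)$ to $\mathrm{main}(i+1)$, and a $b$-edge from $\mathrm{gen}(i)$ to $\mathrm{gen}(i+1)$.
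\item A $v$-edge from $\mathrm{own}(F,i)$ to $\mathrm{own}(F,i+1)$ and from $\mathrm{cand}(F,F',i)$ to $\mathrm{cand}(F,F',i+1)$, whenever both elements exist.
\item For each pair $(F,F')$ of level $k$, an edge from $\mathrm{own}(F,\last(F))$ to $\mathrm{cand}(F,F',\first(F'))$. Its role is $\sigma_{k,\pi}$ for kind (P1), with $\pi$ the tag of $F$, and $s_k$ for kind (P2).
\item For each clashing pair $(F,F')$ of level $k$ whose test line starts at $i$, an $e_{k-1}$-edge from $\mathrm{cand}(F,F',\last(F'))$ to $\mathrm{main}(i)$, and a $b$-edge from $\mathrm{gen}(\last(F'))$ to $\mathrm{gen}(i)$.
\end{itemize}
The \emph{thread} of $(F,F')$ consists of the elements $\mathrm{own}(F,\cdot)$ and $\mathrm{cand}(F,F',\cdot)$. Let the roles be the least relations that contain the base edges and are closed under the RIs, transitivity, and the following rule.
\begin{itemize}
\item[(D)] If $r$ is visible, some $r$-edge leads from position $i$ to position $i'$, and $x$ at $i$ has no base $r$-edge to position $i'$, then add an $r$-edge from $x$ to the sink at $i'$.
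\end{itemize}
Then (W1)--(W4) hold, as do the RIs and transitivity axioms. Call the elements other than sinks \emph{proper}. Edges from sinks lead only to sinks. By induction on the closure we obtain:
\begin{itemize}
\item[$(*)$] every edge between proper elements follows from base edges by RIs and transitivity alone.
\end{itemize}

The CIs (A1) and (A6) hold by the base edges. The roles $b$ and $v$ have no transitive subroles, so they connect only positions already connected by their base edges or by $m_q$- and $e_k$-edges. For all these positions, the elements constrained by (A2) and (A3) have base edges. So (D) gives them no further successors, and (A2) and (A3) hold.

For (A4), suppose a $\sigma_{k,\pi}$-edge leads from $\last(F)$ to $\first(F')$, where $F,F'$ are $k$-entries with tags $\pi$ and $1-\pi$. It stems from a base $\sigma_{k,\pi}$-edge or from a $j_{k,\pi}$-path of $\mathrm{main}$-elements. Such a path does not pass the opening of a $(k+1)$-entry of parity $\pi$. In both cases $(F,F')$ is a pair of kind (P1). So the only $\sigma_{k,\pi}$-successor of $\mathrm{own}(F,\last(F))$ at $\first(F')$ is the one given by the base edge.

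It remains to check (A5). Let $\ell$ be the test line of level $k$ of a pair $(F_0,F_1)$, and let $i_0$ be its first position. An edge \emph{enters} $\ell$ if its target is at a position of $\ell$ and its source is not. Let $B_k$ be the set of roles $r\sq^*t_k$ other than $t_k$ and $e_k$. This set is closed under subroles. The base edges that enter $\ell$ have roles $e_k$, $b$ or $s_k$, none of which is in $B_k$. Each closure rule produces an entering $r$-edge only from an entering edge of $r$ or of a subrole. Hence no edge of a role in $B_k$ enters $\ell$.

As $t_k$ is hidden, it is the transitive closure of $e_k$ and the roles in $B_k$. So a $t_k$-edge from an element $x$ that enters $\ell$ comes from a path through $y_0=\mathrm{cand}(F_0,F_1,\last(F_1))$. Then $x$ is proper, and by $(*)$ it reaches $y_0$ along base edges of roles $r\sq^*t_k$. Follow such edges backwards from $y_0$. They run along the thread of $(F_0,F_1)$ and stop at its first element, which has only $b$-predecessors among the base edges. Therefore:
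\begin{itemize}
\item[$(**)$] the source of any $t_k$-edge that enters $\ell$ lies on the thread of $(F_0,F_1)$.
\end{itemize}
Now let $F$ be a $k$-entry that is not a root, so that $F$ is not on $\ell$. Suppose an $s_k$-edge leads from $\last(F)$ to $i_0$. It stems from a base $s_k$-edge or from a $t_k$-edge. In both cases $F$ is a child of $F_0$ or $F_1$, using $(**)$ in the second. So $\mathrm{own}(F,\last(F))$ has a base $s_k$-edge to a $\mn{Cand}_{q(\last(F))}$-element at $i_0$. It receives no $s_k$-edge to $i_0$ from (D). It has no $t_k$-edge to $i_0$, since it is not on the thread of $(F_0,F_1)$. This proves (A5).
\end{proof}

\paragraph{The instance for DLs with inverse roles.}
If $\Lmc$ has $\mc I$, then (W2) also demands predecessors, and this would destroy $(**)$. We repair it by letting the relevant $t_k$-paths start with a hidden edge from a separate colour.

For $k<n$ add a hidden role name $f_k$, a visible role name $g_k$, and the RIs $f_k\sq g_k$, $f_k^-\sq t_k$, and $g_k\sq t_{k-1}$ if $k\geq2$. Replace (A5) by the following CIs, where $p$ closes a $k$-entry with tag $0$ or $1$, $k<n$, and $\mn{Store}_p$ is a hidden concept name.
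\begin{itemize}
\item[(A5a)] $X\sqcap A_p\sq\exists f_k.\top$, if $X$ is $\mn{Own}_{k+1}$ or $\mn{Cand}_{p'}$ with $p'$ closing a $(k+1)$-entry.
\item[(A5b)] $\mn{Own}_k\sqcap A_p\sq\forall g_k.\mn{Store}_p$.
\item[(A5c)] $\mn{Store}_p\sq\forall s_k.(A_{q_{k,\beta}}\to\mn{Cand}_p)$ for all $\beta$.
\end{itemize}

\begin{lemma}\label{lem:inverse}
If $\Lmc$ has $\mc I$, then the modified instance has a witness iff a system exists.
\end{lemma}

\begin{proof}
In the proof of Lemma~\ref{lem:sound}, only the threads of kind (P2) change. Let $F$ be a $k$-entry that is a child of $F_0$ or $F_1$. Let $y$ be the element of the thread of $(F_0,F_1)$ in $c(\last(F))$, and let $z$ start the test line. By (A5a), $y$ has an $f_k$-successor $w$. Then $(w,y)$ is a $t_k$-edge, so $(w,z)$ is an $s_k$-edge. By (W2), $x_F$ has a $g_k$-successor in $\chi(w)$, which in turn has an $s_k$-successor in $\chi(z)$. By (A5b) and (A5c) the latter satisfies $\mn{Cand}_p$. If $k\geq2$, both edges belong to $t_{k-1}$. We use them in the thread in place of the single $s_k$-edge.

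For the converse we modify the proof of Lemma~\ref{lem:complete}. Let $F$ be a $k$-entry with $k<n$ and with parent $E$. For each element $y$ of the form $\mathrm{own}(E,\last(F))$ or $\mathrm{cand}(E',E,\last(F))$, add a \emph{side position} $\hat y$. We count it as part of the line of $F$. No visible concept name holds there. It contains a sink and proper elements $w(y)$ and $\mathrm{store}(y)$, the latter in $\mn{Store}_{q(\last(F))}$. Add a base $f_k$-edge from $y$ to $w(y)$ and a base $g_k$-edge from $\mathrm{own}(F,\last(F))$ to $\mathrm{store}(y)$.

For a pair $(F,F')$ of kind (P2) arising from $(F_0,F_1)$, let $y$ be the element of the thread of $(F_0,F_1)$ at $\last(F)$. The base $s_k$-edge to $\mathrm{cand}(F,F',\first(F'))$ now starts at $\mathrm{store}(y)$, which becomes part of the thread of $(F,F')$.

Finally, add to every position a \emph{source}. It is not proper and satisfies no hidden concept name. Apply (D) to role names, together with the following rule.
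\begin{itemize}
\item[(D$'$)] If $r$ is a visible role name and some $r$-edge leads from position $i$ to position $i'$, add $r$-edges from the source at $i$ to all elements at $i'$.
\end{itemize}
Now (W2) holds for inverse roles as well. For role names, edges from sinks lead only to sinks, and edges into sources come only from sources. So $(*)$ still holds. The arguments for (A1)--(A4) and (A6) are unchanged, and (A5a) holds by the base edges. The role $g_k$ only connects $\last(F)$ to its side positions, and $\mathrm{own}(F,\last(F))$ has a base edge to each of them. This gives (A5b).

For (A5c), let $\ell$, $i_0$, $(F_0,F_1)$ and $y_0$ be as before, and exclude also $f_k^-$ from $B_k$. Again no edge of a role in $B_k$ enters $\ell$, and no $f_k^-$-edge enters it either. Let $\hat y$ be a side position of a $k$-entry $F$. It is not part of $\ell$, because the only $k$-entry on $\ell$ is the root. The base edges starting at $\hat y$ have roles $f_k^-$ or $s_k$. By the same induction as before, no edge of a role in $B_k$ starts at $\hat y$.

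So every $t_k$-path from $\hat y$ to $i_0$ begins with the edge from $w(y)$ to $y$, and it passes through $y_0$. By $(*)$, $y$ reaches $y_0$ along base edges of roles $r\sq^*t_k$. Going backwards from $y_0$ along such edges, we meet only elements $y'$ of the thread of $(F_0,F_1)$ and their elements $w(y')$. Hence $y$ lies on that thread. Consequently, whenever an $s_k$-edge leads from $\hat y$ to $i_0$, the element $\mathrm{store}(y)$ has a base $s_k$-edge to a $\mn{Cand}_{q(\last(F))}$-element at $i_0$. It receives no edge to $i_0$ from (D), and no $t_k$-edge starts at it. This proves (A5c).
\end{proof}

Both instances can be computed in exponential time, and they contain no nominals, number restrictions or occurrences of $u$. Proposition~\ref{prop:towerlow} now follows from Lemmas~\ref{lem:system}--\ref{lem:inverse}. As \Tower{} is closed under complement, this completes the proof of Theorem~\ref{thm:main}.

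\section{Some Consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
Take the instance of Section~\ref{sec:undec}. Let $\varphi(x)$ be the standard translation into $\CT$ of ``$\Omc$ holds and $x$ satisfies $C_1$'', with the nominal replaced by a unary predicate that is required to be a singleton. Let $\psi(x)$ be the negation of the same translation for $C_2$, with fresh copies of the hidden symbols. Add tautologies so that the shared signature is $\Sigma$. If the machine halts, Lemmas~\ref{lem:crit} and~\ref{lem:minsky} give an $\mc{ALCOIQ}$-interpolant. Its translation is a Craig interpolant for $\varphi$ and $\psi$.

If the machine does not halt, consider the witness built in Lemma~\ref{lem:minsky}. Every colour is infinite in both models, and the visible edges between two colours form a perfect matching or are absent. Fix a colour $q$ and an atomic $\Sigma$-type of pairs. The number of elements $y$ of colour $q$ in the model of $x$ such that $(x,y)$ has this type is $0$, $1$ or $\omega$, and it depends only on $\chi(x)$. By induction on formulas, elements of the same colour satisfy the same $\CT$-formulas over $\Sigma$ with one free variable. So $\varphi$ and $\psi$ have no interpolant in $\CT$.

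Every $\mc{SROIQ}$-concept translates into $\CT$. The same two arguments therefore show that the instance has an $\mc{SROIQ}$-interpolant iff the machine halts. Lemma~\ref{lem:red}, whose renaming argument applies unchanged, gives the Craig version.
\end{proof}

Interpolants for the hybrid logics studied in~\cite{JKW26} can be computed in elementary time. This cannot be extended to the logics in Points~1 and~2 of Theorem~\ref{thm:main}.

\begin{corollary}
For $\mc{SH}$, $\mc{SHI}$ and $\mc{SHIQ}$, there is no elementary bound on the size of smallest interpolants or explicit definitions. For $\mc{ALCOIQ}$ there is no computable bound.
\end{corollary}

\begin{proof}
Subsumption in these logics is decidable in elementary time~\cite{Tobies}. A size bound would allow us to decide existence by testing all candidates, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have determined the complexity of interpolant and projective definition existence, under ontologies, for every DL from $\mc{ALC}$ to $\mc{SHOIQ}^u$ that is obtained by selecting among the six standard features. Some neighbouring questions are not answered here. Our undecidability proof needs qualified counting in the interpolant, so it does not cover logics with only functional or unqualified number restrictions. For $\CT$ it concerns formulas with one free variable, and we leave the case of sentences open. We have also not classified the problems for ontologies that contain only role axioms.

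\end{document}
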